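\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\F{\mathcal F}\def\G{\mathcal G}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\d{\mathrm d}\def\ve{\varepsilon}\def\p{\partial}

\title{\bf Optimal path regularity for reflected BSDEs with degenerate forward equations and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the martingale integrand $Z$ of a Markovian backward stochastic differential equation (BSDE) has $L^2$ path regularity of the optimal order $1/2$ whenever the backward component is a Lipschitz function of the forward one and has a square integrable drift. This drift needs no regularity, and the forward diffusion may be arbitrarily degenerate. For reflected BSDEs with semiconvex obstacles, this raises the known order from $1/4$ to $1/2$. The result also covers two obstacles, reflection in any convex set, and switching systems with constant costs. As an application we obtain error bounds for the projected backward Euler scheme.
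\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion on $(\Omega,\F,\P)$ with augmented filtration $(\F_t)_{t\ge0}$. For $T>0$ and $x_0\in\R^d$, consider the system
\begin{align}
X_t&=x_0+\int_0^tb(X_r)\d r+\int_0^t\sigma(X_r)\d W_r,\label{X}\\
Y_t&=g(X_T)+\int_t^Tf(r,X_r,Y_r,Z_r)\d r+K_T-K_t-\int_t^TZ_r\d W_r.\label{Y}
\end{align}
Here $Y$ takes values in $\R^l$, the coefficients are Lipschitz continuous, and $K$ is a process of finite variation which keeps $Y$ in a prescribed set. The basic case is $Y_t\ge h(X_t)$, where $Y$ is the price of an American option with payoff $h$ and $Z$ gives the hedge.

For a partition $\pi=\{0=t_0<\dots<t_{n_\pi}=T\}$ with steps $\Delta_i=t_{i+1}-t_i$ and mesh $|\pi|$, set
\[
\cR_\pi(Z)=\sum_i\E\int_{t_i}^{t_{i+1}}|Z_t-\bar Z_i|^2\d t,\qquad
\bar Z_i=\frac1{\Delta_i}\E\Big[\int_{t_i}^{t_{i+1}}Z_t\d t\,\Big|\,\F_{t_i}\Big].
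\]
This is the squared distance from $Z$ to the adapted step processes on $\pi$, so it limits the accuracy of every time discretization. We say that $Z$ has path regularity of order $\beta$ if $\cR_\pi(Z)\le C|\pi|^{2\beta}$. Without reflection, Zhang \cite[Theorem 3.1]{Z} proved that Lipschitz coefficients give the order $1/2$. The error analysis of \cite{BT,Z} rests on this fact.

Zhang's proof differentiates the equation with respect to $x_0$, which is problematic in the presence of $K$. Ma and Zhang \cite{MZ2} obtained the order $1/4$ for a $C^{1,2}$ obstacle and a uniformly elliptic $\sigma$. Bouchard and Chassagneux \cite{BC} removed the ellipticity. They obtained the order $1/4$ for a differentiable semiconvex obstacle, and improved their rates when the obstacle has Lipschitz second derivatives. Two differentiable obstacles were treated in \cite{C}. For switching systems, the bounds on $Z$ in \cite{CEK,CR} are of order at most $1/4$. To the best of our knowledge, it has remained open whether the order $1/2$ holds for a general forward equation when the payoff has kinks, as for basket or maximum options, or when a system is reflected.

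We answer this question affirmatively by proving the following principle (Corollary \ref{cor}). Suppose that $\nabla\sigma$ is H\"older continuous. Then
\begin{equation}\label{principle}
\left.\begin{array}{l}Y_t=u(t,X_t)\ \text{with $u$ Lipschitz in }x,\\[2pt]
\d Y_t=-k_t\d t+Z_t\d W_t\ \text{with }\E\int_0^T|k_t|^2\d t<\infty\end{array}\right\}
\ \Longrightarrow\ \cR_\pi(Z)\le C|\pi|.
\end{equation}
For a merely Lipschitz $\sigma$, the same holds up to a factor $\log^2(1/|\pi|)$. Since $k$ is never differentiated, \eqref{principle} applies to
\begin{itemize}
\item BSDEs with a semiconvex lower obstacle, a semiconcave upper obstacle, or both;
\item multidimensional BSDEs reflected in an arbitrary closed convex set;
\item obliquely reflected BSDEs with constant switching costs.
\end{itemize}

For elliptic $\sigma$, \eqref{principle} is a form of parabolic maximal regularity. In our setting the law of $X_t$ may be singular, and $X$ need not have a derivative formula. Such formulas are used to differentiate the conditional expectations in a BSDE in \cite{MZ1,MZ2} and, in a general framework, in \cite{FRZ}. We use instead the derivative formula for Brownian motion together with its L\'evy areas. Over a time step $\tau$, the process $Y$ is a function of these variables up to an error $O(\tau^{1+\ve})$, which is small enough to be summed over all dyadic scales. The main terms are summed by almost orthogonality. Approximation by a free nilpotent group goes back to Rothschild and Stein \cite{RS}, and trading a one-step error against smoothing is the method of \cite{DR,FP}. The square function and the orthogonality argument are modelled on Littlewood--Paley and Cotlar--Stein theory.

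Section 2 contains the main results, their proofs and the three examples. Section 3 applies them to a numerical scheme. Some auxiliary lemmas are proved in Section 4.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item We write $\E_t=\E[\,\cdot\,|\F_t]$, and $\|\cdot\|_2$ is the norm of $L^2(\P)$.
\item $\cH$ is the Hilbert space of progressively measurable processes with $\|\phi\|^2=\int_0^\infty\E|\phi_t|^2\d t<\infty$, and $\langle\cdot,\cdot\rangle$ is its inner product. Processes given on $[0,T]$ are extended by zero.
\item For a function $\rho$ on $\R$ and $\tau>0$, we put $\rho_\tau(r)=\tau^{-1}\rho(r/\tau)$.
\item A function $h$ is semiconvex if $h(x)+c|x|^2$ is convex for some $c$.
\item Partitions satisfy $|\pi|\le1/2$. Constants $C$ may vary, but never depend on $\pi$ or on a dyadic scale.
\end{itemize}

\section{Path regularity for BSDEs with irregular drifts}

We first estimate conditional expectations of functions of Brownian motion and its areas. We then state and prove the main results, and finally turn to reflected equations.

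\subsection{The case of Brownian motion with its L\'evy areas}

Let $\mathbb G=\R^m\times\mathfrak{so}(m)$ be the group with product
\[(x,a)(x',a')=\big(x+x',\,a+a'+\tfrac12(x\otimes x'-x'\otimes x)\big).\]
For $s\le t$, put
\[
\xi_{s,t}=\Big(W_t-W_s,\ \frac12\int_s^t\big[(W_r-W_s)\otimes\d W_r-\d W_r\otimes(W_r-W_s)\big]\Big),
\]
and let $\G_{s,t}$ be the $\sigma$-field generated by $\F_s$ and $\xi_{s,t}$. The variable $\xi_{s,t}$ is independent of $\F_s$, and $\xi_{s,t}=\xi_{s,s'}\xi_{s',t}$. In particular,
\begin{equation}\label{incl}
\G_{s,t}\subset\G_{s',t},\qquad s\le s'\le t.
\end{equation}
The process $\xi_{s,\cdot}$ solves $\d\xi=\sum_\mu V_\mu(\xi)\circ\d W^\mu$, where $V_1,\dots,V_m$ are the left-invariant vector fields which extend the canonical basis of $\R^m$. Its semigroup is $Q_rF(w)=\E F(w\,\xi_{0,r})$. For $I=(\mu_1,\dots,\mu_p)$, write $V_I=V_{\mu_1}\cdots V_{\mu_p}$ and $|I|=p$. The following Bismut type estimate is standard, and we recall its proof in the Appendix.

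\begin{lem}\label{bismut}
For $r>0$ and bounded Borel $F$, the function $Q_rF$ is smooth and
\[|V_IQ_rF|^2\le C_I\,r^{-|I|}Q_r(F^2).\]
If $F$ is smooth and all its iterated derivatives along $V_1,\dots,V_m$ are bounded, then $|Q_rV_IF|^2$ satisfies the same bound.
\end{lem}

For an It\^o process $N$, we write $\d N=\p_0N\,\d t+\sum_{\mu=1}^m\p_\mu N\,\d W^\mu$. We call $N$ \emph{smooth} on an interval if $DN$ is again an It\^o process there for every word $D$ in $\p_0,\dots,\p_m$. The processes $DN$ are then continuous and are determined by $N$. The weight $|D|$ is the length of $D$, with $\p_0$ counted twice. The empty word is allowed.

\begin{prp}\label{model}
Let $\rho$ be a smooth function supported in $[1/2,4]$, and let $\tau>0$, $s\ge0$. Let $(\eta_t)_{t>s}$ be a measurable process, bounded in $L^2(\P)$, such that $\eta_t$ is $\G_{s,t}$-measurable. Set
\[N_t=\int\rho_\tau(r)\,\E_t\eta_{t+r}\,\d r,\qquad t\ge s.\]
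Then $N_t$ is $\G_{s,t}$-measurable, $N$ is smooth on $[s,\infty)$, and $\p_0N_t=-\int(\rho_\tau)'(r)\E_t\eta_{t+r}\d r$. Moreover,
\begin{align}
\|DN_t\|_2&\le C_{D,\rho}\,\tau^{-1-|D|/2}\int_0^{4\tau}\|\eta_{t+r}\|_2\d r,&&t\ge s,\label{m1}\\
\|\E_s[\p_\mu\p_\nu N_t]\|_2&\le C(t-s)^{-1}\|N_t\|_2,&&t>s,\ 1\le\mu,\nu\le m.\label{m2}
\end{align}
\end{prp}

\begin{proof}
Suppose first that $\eta$ is bounded. For almost every $r$, write $\eta_r=F_r(\xi_{s,r})$, where $F$ is bounded, jointly measurable, and $\F_s$-measurable in $\omega$. By the Markov property,
\[N_t=v(t,\xi_{s,t}),\qquad v(t,w)=\int\rho_\tau(r-t)\,Q_{r-t}F_r(w)\d r.\]
By It\^o's formula, $\p_\mu$ acts on $v$ as $V_\mu$ for $\mu\ge1$, and $\p_0$ acts as $\p_t+\frac12\sum_\mu V_\mu^2$. Since $\p_rQ_r=\frac12\sum_\mu V_\mu^2Q_r$, we obtain the formula for $\p_0N$. For the same reason, $DN_t$ is a finite linear combination of terms
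\[\int(\rho_\tau)^{(p)}(r-t)\,V_IQ_{r-t}F_r(\xi_{s,t})\d r,\qquad 2p+|I|=|D|.\]
Here $\tau/2\le r-t\le4\tau$, and $Q_{r-t}(F_r^2)(\xi_{s,t})=\E_t\eta_r^2$. So \eqref{m1} follows from the first part of Lemma \ref{bismut}. The second part gives \eqref{m2}, because
\[|\E_s[\p_\mu\p_\nu N_t]|^2=|Q_{t-s}V_\mu V_\nu v(t,\cdot)(0)|^2\le C(t-s)^{-2}\E_sN_t^2.\]

For general $\eta$, apply \eqref{m1} to differences of truncations of $\eta$. All the corresponding $DN_t$ converge in $L^2(\P)$, locally uniformly in $t$. Hence the It\^o decompositions and the estimates pass to the limit.
\end{proof}

\subsection{Main results}

Our main theorem does not refer to a forward equation.

\begin{thm}\label{main}
Let $k,Z\in\cH$, and let $Y$ be an adapted process with
\[Y_t=\int_t^Tk_r\d r-\int_t^TZ_r\d W_r,\qquad t\in[0,T].\]
Assume that for some $\Lambda\ge0$ and $\ve\in[0,1]$,
\begin{equation}\label{H}
\big\|Y_t-\E[Y_t|\G_{s,t}]\big\|_2\le\Lambda(t-s)^{1+\ve},\qquad0\le s<t\le T.
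\end{equation}
Then the following hold, with $C$ depending only on $T$, $\ve$ and the dimensions.
\begin{enumerate}
\item[(1)] If $\ve>0$, then $\cR_\pi(Z)\le C(\|k\|^2+\Lambda^2)\,|\pi|$.
\item[(2)] If $\ve=0$, then $\cR_\pi(Z)\le C(\|k\|^2+\Lambda^2)\,|\pi|\log^2(1/|\pi|)$.
\end{enumerate}
\end{thm}

For the equation \eqref{X} we use the following conditions.
\begin{enumerate}
\item[(C1)] $b$ and $\sigma$ are Lipschitz continuous.
\item[(C2)] $\sigma$ is differentiable, and $\nabla\sigma$ is $\alpha$-H\"older continuous for some $\alpha\in(0,1]$.
\end{enumerate}

\begin{cor}\label{cor}
Assume (C1). Let $Y_t=u(t,X_t)$, where $u(t,\cdot)$ is Lipschitz continuous uniformly in $t\in[0,T]$. Suppose that $\d Y_t=-k_t\d t+Z_t\d W_t$ with $k,Z\in\cH$. Then
\begin{equation}\label{concl}
\cR_\pi(Z)\le
\begin{cases}C|\pi|&\text{if (C2) holds},\\ C|\pi|\log^2(1/|\pi|)&\text{in general.}\end{cases}
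\end{equation}
\end{cor}

\begin{rem}
(i) The order $1/2$ cannot be improved. For $X=W$ and $Y_t=\E_t\sin W_T$, the process $Z$ is a non-constant martingale, and $\cR_\pi(Z)\ge c|\pi|$ on uniform partitions.

(ii) The drift cannot be replaced by a singular measure. Take $X=W$, $f=0$ and $g(x)=h(x)=-|x|$. The solution reflected above $h(X)$ is $Y=-|W|$, $Z=-\operatorname{sgn}W$, with $K$ the local time at zero. On uniform partitions,
\[\cR_\pi(Z)\ge c\sum_i\Delta_i\,\P\big(|W_{t_i}|\le\Delta_i^{1/2}\big)\ge c'|\pi|^{1/2}.\]
Thus semiconvexity cannot be omitted from Example \ref{ex1} below.
\end{rem}

\subsection{Proof of the main results}

Fix a smooth function $\phi$ supported in $[1,2]$ with $\int\phi=1$ and $\int r\phi(r)\d r=0$. For $j\ge0$, put
\[\tau_j=2^{-j},\qquad\phi^j=\phi_{\tau_j},\qquad\psi^j=\phi^{j+1}-\phi^j,\qquad\chi^j=\phi^j*\phi^j.\]
We need the following square function estimate, which is proved in the Appendix.

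\begin{lem}\label{square}
For $Y$ as in Theorem \ref{main}, let $U^j_t=\int\psi^j(r)\,\E_tY_{t+r}\,\d r$. Then $\sum_{j\ge0}\tau_j^{-2}\|U^j\|^2\le C\|k\|^2$.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By treating each component separately and using homogeneity, we may assume that $Y$ is scalar and $\|k\|+\Lambda\le1$. We take $Y$, $Z$ and $k$ to be zero after $T$, so that \eqref{H} holds for all $s<t$. Define
\[a_j(t)=\tau_j^{-2}\int_0^{4\tau_j}\|U^j_{t+r}\|_2\d r,\qquad c_j=\|a_j\|_{L^2(0,\infty)}+\tau_j^\ve.\]
We have $\|a_j\|_{L^2}\le4\tau_j^{-1}\|U^j\|$. Hence Lemma \ref{square} gives
\begin{equation}\label{cj}
\sup_jc_j\le C,\qquad\text{and}\qquad\sum_jc_j^2\le C\quad\text{if }\ve>0.
\end{equation}
The proof has four steps.

\medskip\noindent\textit{Step 1: Smooth approximations of $Y$.}
For $t\ge s$, put
\[Y^s_t=\E[Y_t|\G_{s,t}],\qquad N^{j,s}_t=\int\chi^j(r)\,\E_tY^s_{t+r}\,\d r.\]
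By Proposition \ref{model}, $N^{j,s}$ is smooth on $[s,\infty)$. It vanishes for $t\ge T$.

Let $s\le s'$. By \eqref{incl} and \eqref{H}, for $r>s'$ the variable $Y_r^s-Y_r^{s'}$ is $\G_{s',r}$-measurable and has norm at most $2(r-s)^{1+\ve}$. Applying \eqref{m1} with initial time $s'$, we get
\begin{equation}\label{base}
\|D(N^{j,s}-N^{j,s'})_t\|_2\le C\tau_j^{-|D|/2}(t-s+\tau_j)^{1+\ve},\qquad s\le s'\le t.
\end{equation}

Next, $\chi^{j+1}-\chi^j=(\phi^{j+1}+\phi^j)*\psi^j$. By the tower property,
\[N^{j+1,s}_t-N^{j,s}_t=\int(\phi^{j+1}+\phi^j)(r)\,\E_t\eta_{t+r}\,\d r,\qquad\eta_t=\int\psi^j(r)\,\E_tY^s_{t+r}\,\d r.\]
Here $\eta_t$ is $\G_{s,t}$-measurable by Proposition \ref{model}, and $\|\eta_t-U^j_t\|_2\le C(t-s+\tau_j)^{1+\ve}$ by \eqref{H}. So \eqref{m1} yields
\begin{equation}\label{scale}
\|D(N^{j+1,s}-N^{j,s})_t\|_2\le C\tau_j^{-|D|/2}\big[\tau_ja_j(t)+(t-s+\tau_j)^{1+\ve}\big],\qquad s\le t.
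\end{equation}

Call the intervals $[p\tau_j,(p+1)\tau_j)$, $p=0,1,\dots$, the cells of level $j$. Let $s_j(t)$ be the left endpoint of the cell of level $j$ containing $t$, and set
\[N^j_t=N_t^{j,s_j(t)},\qquad R^j=N^{j+1}-N^j.\]
Then $N^j$ is smooth on each cell of level $j$, and $R^j$ is smooth on each cell of level $j+1$. Their derivatives are always taken inside these cells. We integrate the squares of \eqref{base} and \eqref{scale} over $[0,T]$. For $N^0$ we use \eqref{m1} and $\sup_t\|Y_t\|_2\le\sqrt T$. The result is
\begin{equation}\label{R}
\|DR^j\|\le C\tau_j^{1-|D|/2}c_j,\qquad\|DN^0\|\le C.
\end{equation}

\medskip\noindent\textit{Step 2: Claim: If $\ve>0$, then $\sup_J\|\p_\mu\p_\nu N^J\|\le C$ for $1\le\mu,\nu\le m$.}
Put $A^j=\p_\mu\p_\nu R^j$, so that $\|A^j\|\le Cc_j$. It suffices to prove that
\begin{equation}\label{orth}
|\langle A^j,A^n\rangle|\le C\,2^{-\ve(n-j)/16}(c_j^2+c_n^2),\qquad j<n.
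\end{equation}
Indeed, \eqref{orth} and \eqref{cj} imply $\|\sum_{j<J}A^j\|^2\le C\sum_jc_j^2\le C$.

To prove \eqref{orth}, we freeze $A^j$ at an intermediate scale. Set
\[p=n-j,\quad q=\lfloor\ve p/4\rfloor,\quad\theta=\tau_{n-q}=2^q\tau_n,\quad s(t)=s_{n-q}(t),\quad\hat A_t=A^j_{s(t)}.\]
Since $n-q\ge j+1$, the process $A^j$ is smooth on each cell of level $n-q$. Its It\^o decomposition, together with \eqref{R} for $|D|=3,4$, gives
\begin{equation}\label{slow}
\|A^j-\hat A\|^2\le2\theta\sum_{\lambda=1}^m\|\p_\lambda A^j\|^2+2\theta^2\|\p_0A^j\|^2\le C\frac\theta{\tau_j}c_j^2\le C2^{-p/2}c_j^2.
\end{equation}
In particular, $\|\hat A\|\le Cc_j$.

Let $B=\{t:\ t-s(t)<2^{q/2}\tau_n\}$. This set occupies the fraction $2^{-q/2}$ of each cell of level $n-q$, and $\hat A$ is constant on such a cell. Therefore
\begin{equation}\label{edge}
\|\hat A\,1_B\|=2^{-q/4}\|\hat A\|\le C2^{-q/4}c_j.
\end{equation}

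Now let $t\in[0,T]\setminus B$, and write $s=s(t)$. Then $s\le s_n(t)\le s_{n+1}(t)\le t$ and $t-s+\tau_n\le2\theta$. By \eqref{base},
\[\|A^n_t-\p_\mu\p_\nu(N^{n+1,s}-N^{n,s})_t\|_2\le C\theta^{1+\ve}/\tau_n.\]
We apply \eqref{m2} to $N^{n+1,s}-N^{n,s}$, and bound the norm of this process by \eqref{scale} with the empty word. As $t-s\ge2^{q/2}\tau_n$, we obtain
\begin{equation}\label{mean}
\|\E_sA^n_t\|_2\le C\big(2^{-q/2}a_n(t)+\theta^{1+\ve}/\tau_n\big).
\end{equation}
Moreover, $q(1+\ve)\le\ve p/2$, so that
\[\theta^{1+\ve}/\tau_n=2^{q(1+\ve)-\ve p}\,\tau_j^\ve\le2^{-\ve p/2}c_j.\]

Since $\hat A_t$ is $\F_{s(t)}$-measurable and $A^n$ vanishes after $T$,
\[\langle A^j,A^n\rangle=\langle A^j-\hat A,A^n\rangle+\langle\hat A1_B,A^n\rangle+\int_{[0,T]\setminus B}\E\big[\hat A_t\,\E_{s(t)}A^n_t\big]\d t.\]
By \eqref{slow}--\eqref{mean} and the Cauchy--Schwarz inequality,
\[|\langle A^j,A^n\rangle|\le C(2^{-p/4}+2^{-q/4})c_jc_n+C2^{-\ve p/2}c_j^2.\]
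This proves \eqref{orth}.

\medskip\noindent\textit{Step 3: Claim: $Z^J:=(\p_\mu N^J)_{1\le\mu\le m}$ satisfies $\|Z-Z^J\|^2\le C\tau_J$.}
Write $\tau=\tau_J$. Fix a cell $[s,s+\tau)$ with $s<T$, and put
\[N=N^{J,s},\qquad\kappa_s=\int_s^{s+5\tau}\|k_r\|_2\d r+\tau^{1+\ve}.\]
Let $t\in[s,s+\tau]$ and $0<r\le4\tau$. The equation for $Y$ and \eqref{H} give $\|Y_t-\E_tY^s_{t+r}\|_2\le C\kappa_s$. Since $\int\chi^J=1$ and $\int(\chi^J)'=0$, it follows that
\[\|Y_t-N_t\|_2+\tau\|\p_0N_t\|_2\le C\kappa_s.\]
It\^o's formula for $(Y-N)^2$ now yields
\[
\int_s^{s+\tau}\E|Z_t-Z^J_t|^2\d t\le\|(Y-N)_{s+\tau}\|_2^2+2\int_s^{s+\tau}\|Y_t-N_t\|_2\,\|k_t+\p_0N_t\|_2\,\d t\le C\kappa_s^2.
\]
The claim follows, because $\sum_s\kappa_s^2\le C(\tau\|k\|^2+\tau^{1+2\ve})\le C\tau$.

\medskip\noindent\textit{Step 4: Conclusion.}
Choose $J$ with $|\pi|\le\tau_J<2|\pi|$. Inside the cells of level $J$ we have $\d Z^J=\beta\,\d t+\Gamma\,\d W$, where $\beta=(\p_0\p_\mu N^J)_\mu$ and $\Gamma=(\p_\nu\p_\mu N^J)_{\mu,\nu}$. By \eqref{R} and \eqref{cj},
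\[\|\beta\|\le C+C\sum_{j<J}\tau_j^{-1/2}\le C\tau_J^{-1/2},\qquad\|\Gamma\|\le C(1+J).\]
If $\ve>0$, Step 2 improves the second bound to $\|\Gamma\|\le C$.

At the left endpoint $s>0$ of a cell, $Z^J$ has the jump $\mathsf j_s=\big(\p_\mu(N^{J,s}-N^{J,s-\tau_J})_s\big)_\mu$. By \eqref{base}, $\|\mathsf j_s\|_2\le C\tau_J^{1/2+\ve}$, and hence $\sum_{s\le T}\|\mathsf j_s\|_2^2\le C$. Each interval $(t_i,t_{i+1})$ contains at most one such endpoint. Consequently,
\[
\sum_i\E\int_{t_i}^{t_{i+1}}|Z^J_t-Z^J_{t_i}|^2\d t\le3|\pi|\Big(\|\Gamma\|^2+|\pi|\,\|\beta\|^2+\sum_{s\le T}\|\mathsf j_s\|_2^2\Big)\le C|\pi|\,(1+\|\Gamma\|^2).
\]
Recall that $\cR_\pi(Z)^{1/2}$ is the distance from $Z$ to the adapted step processes on $\pi$. So the last bound and Step 3 prove both assertions.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Let $Y^0_t=\E_t\,u(T,X_T)$, and let $Z^0$ be its martingale integrand. Zhang's theorem \cite[Theorem 3.1]{Z}, with zero generator, gives $\cR_\pi(Z^0)\le C|\pi|$. By (C1) and the Markov property, $Y_t-Y^0_t=v(t,X_t)$ with $v(t,\cdot)$ uniformly Lipschitz. The process $Y-Y^0$ vanishes at $T$ and has the same drift as $Y$. Since $\cR_\pi^{1/2}$ is a seminorm, it remains to check \eqref{H} for $Y-Y^0$.

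For every $\G_{s,t}$-measurable $\hat X$, the left side of \eqref{H} is at most
\[\|v(t,X_t)-v(t,\hat X)\|_2\le C\|X_t-\hat X\|_2.\]
The Euler step $\hat X=X_s+b(X_s)(t-s)+\sigma(X_s)(W_t-W_s)$ has error at most $C(t-s)$. This gives \eqref{H} with $\ve=0$.

Under (C2), add to $\hat X$ the Milstein term $\int_s^t\nabla\sigma(X_s)[\sigma(X_s)(W_r-W_s)]\,\d W_r$. It is $\G_{s,t}$-measurable, because the double It\^o integrals of $W$ over $[s,t]$ are functions of $\xi_{s,t}$. Taylor's formula and the bound for the Euler step give
\[\big\|\sigma(X_r)-\sigma(X_s)-\nabla\sigma(X_s)[\sigma(X_s)(W_r-W_s)]\big\|_2\le C(r-s)^{(1+\alpha)/2}.\]
Also $\|b(X_r)-b(X_s)\|_2\le C(r-s)^{1/2}$. Hence $\|X_t-\hat X\|_2\le C(t-s)^{1+\alpha/2}$, which is \eqref{H} with $\ve=\alpha/2$.
\end{proof}

\subsection{Examples}

From now on we assume (C1) and the following condition.
\begin{enumerate}
\item[(A)] $g$ is Lipschitz continuous, and $f$ is uniformly Lipschitz in $(x,y,z)$ and uniformly $\frac12$-H\"older in $t$.
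\end{enumerate}
We write $F_t=f(t,X_t,Y_t,Z_t)$. In each example, uniqueness gives the usual representation $Y_t=u(t,X_t)$, where $u(t,x)$ is the initial value of the solution started from $x$ at time $t$. To apply Corollary \ref{cor}, we have to check that $u$ is Lipschitz in $x$ and that $K$ has a density in $\cH$. We use the next lemma, whose proof is in the Appendix. Its first part is the argument of \cite[Proposition 4.2]{EK}.

\begin{lem}\label{contact}
(1) If $G\ge0$ is a continuous semimartingale with finite variation part $B$, then $1_{\{G=0\}}\d B\ge0$.

(2) Let $h$ be Lipschitz and semiconvex. Then $h(X)$ is a continuous semimartingale whose finite variation part $B^h$ satisfies $\d B^h\ge-C(1+|X|^2)\d t$. Moreover, if $\zeta,\zeta'\in L^2(\P)$ and $\zeta$ is $\F_t$-measurable, then
\begin{equation}\label{jensen}
\E_th(\zeta')\ge h(\zeta)-C|\E_t[\zeta'-\zeta]|-C\,\E_t|\zeta'-\zeta|^2.
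\end{equation}
\end{lem}

\begin{exa}\label{ex1}
Let $l=1$, $h_1<h_2$ and $h_1\le g\le h_2$. Assume that each of $h_1$ and $-h_2$ is either Lipschitz and semiconvex, or identically $-\infty$. Consider \eqref{Y} with
\[Y_t\in\cO(X_t):=[h_1(X_t),h_2(X_t)],\qquad K=K^1-K^2,\]
where $K^p$ is continuous, non-decreasing, and increases only on $\{Y=h_p(X)\}$. Then \eqref{concl} holds.
\end{exa}

\begin{proof}
There is a unique solution with $\E\sup_t|Y_t|^2<\infty$; see \cite{EK} for one obstacle and \cite{HH} for two strictly separated ones.

Apply Lemma \ref{contact} to $G=Y-h_1(X)$. The set $\{G=0\}$ carries $\d K^1$ and is not charged by $\d K^2$. Hence
\[\d K^1_t\le1_{\{G_t=0\}}(-F_t\d t-\d B^{h_1}_t)\le\big(|F_t|+C(1+|X_t|^2)\big)\d t.\]
The same bound holds for $K^2$. Thus the drift of $Y$ is at most $C(1+|X|^2+|Y|+|Z|)$ in absolute value. It\^o's formula for $Y^2$ and localization give $Z\in\cH$. Therefore $K$ has a density in $\cH$.

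To see that $u$ is Lipschitz, consider the solutions started at time $t$ from $x$ and $x'$, and mark the second one by a prime. Let $L\ge1$ be a Lipschitz constant for $g$ and the finite obstacles. For $\delta,\lambda>0$, set
\[\Theta_r=Le^{\lambda(T-r)}\big(|X_r-X'_r|^2+\delta^2\big)^{1/2},\qquad S=Y-Y'-\Theta.\]
By (C1), the drift of $\Theta$ is at most $(C-\lambda)\Theta$, and its martingale integrand is bounded by $C\Theta$. Here $C$ is independent of $\delta$ and $\lambda$.

On $\{S>0\}$ we have $Y>h_1(X)$ and $Y'<h_2(X')$, so $\d K'-\d K\ge0$ there. Let $Z^S$ be the martingale integrand of $S$. By (A), for $\lambda$ large the drift of $S$ is at least $-C(S+|Z^S|)$ on $\{S>0\}$. Since $S_T\le0$, It\^o's formula for $(S^+)^2$ and Gronwall's lemma give $S\le0$. Letting $\delta\to0$ and exchanging $x$ and $x'$, we find $|u(t,x)-u(t,x')|\le Le^{\lambda T}|x-x'|$.
\end{proof}

\begin{rem}
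Example \ref{ex1} contains all convex Lipschitz payoffs, such as $(c-\sum_i w_ix_i)^+$ and $(\max_ix_i-c)^+$. It also allows components of $X$ that carry no noise, as for Asian options. Unlike \cite{MZ2}, it needs no ellipticity, and unlike \cite{BC,C,MZ2}, it needs no differentiability of the obstacles.
\end{rem}

\begin{exa}\label{ex2}
Let $\cO\subset\R^l$ be closed and convex, and let $g$ take values in $\cO$. Consider \eqref{Y} with $Y_t\in\cO$ and $(Y_t-y)\cdot\d K_t\le0$ for all $y\in\cO$. Then \eqref{concl} holds.
\end{exa}

\begin{proof}
By \cite{PR}, applied to the convex indicator function of $\cO$, the equation has a unique square integrable solution, and $K$ has a density in $\cH$. Any two solutions satisfy $(Y-Y')\cdot(\d K-\d K')\le0$. So the reflection terms can be dropped from It\^o's formula for $|Y-Y'|^2$, and the standard stability estimate gives $|u(t,x)-u(t,x')|\le C|x-x'|$.
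\end{proof}

\begin{exa}\label{ex3}
Let $(c_{ij})_{1\le i,j\le l}$ be constants with $c_{ii}=0$, $c_{ij}>0$ for $i\ne j$, and $c_{ij}+c_{jp}>c_{ip}$ whenever $i\ne j$ and $j\ne p$. Suppose that $f^i$ depends only on $(t,x,y^i,z^i)$ and that $g^i\ge g^j-c_{ij}$. Consider \eqref{Y} with
\[Y^i_t\ge\max_{j\ne i}(Y^j_t-c_{ij}),\]
where $K^i$ is continuous, non-decreasing, and increases only when equality holds. Then \eqref{concl} holds.
\end{exa}

\begin{proof}
By \cite{HT}, there is a unique square integrable solution. Moreover, $Y^i_t$ is the essential supremum, over switching strategies starting in mode $i$, of the solutions of the corresponding scalar BSDEs. For a fixed strategy the costs do not depend on $x$. So the scalar stability estimate holds uniformly in the strategy, and $u$ is Lipschitz.

For $i\ne j$, let $G^{ij}=Y^i-Y^j+c_{ij}\ge0$. If $G^{ij}=G^{jp}=0$ with $p\ne j$, then $Y^i=Y^p-c_{ij}-c_{jp}<Y^p-c_{ip}$, which is impossible. Hence $\d K^j$ does not charge $\{G^{ij}=0\}$. Lemma \ref{contact} then gives $1_{\{G^{ij}=0\}}\d K^i\le|F^i-F^j|\d t$. Summing over $j\ne i$, we see that $K^i$ has a density in $\cH$.
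\end{proof}

\section{Applications to the time discretization of reflected BSDEs}

We work in the setting of Example \ref{ex1} or Example \ref{ex2}. In the latter case we put $\cO(x)=\cO$. Let $X_i^\pi$ be $\F_{t_i}$-measurable approximations of $X_{t_i}$ such that, with $C_0$ independent of $\pi$,
\begin{equation}\label{S}
\E|X^\pi_i|^4\le C_0,\qquad|\E_{t_i}[X^\pi_{i+1}-X^\pi_i]|+\E_{t_i}|X^\pi_{i+1}-X^\pi_i|^2\le C_0\Delta_i(1+|X_i^\pi|^2).
\end{equation}
Exact sampling and the Euler and Milstein schemes all satisfy \eqref{S}. Put $\delta_\pi=\max_i\|X^\pi_i-X_{t_i}\|_2$, and let $\Pi_x$ be the Euclidean projection onto $\cO(x)$. The projected backward Euler scheme is given by $Y^\pi_{n_\pi}=g(X^\pi_{n_\pi})$ and
\begin{gather*}
Z^\pi_i=\Delta_i^{-1}\E_{t_i}\big[Y^\pi_{i+1}\otimes(W_{t_{i+1}}-W_{t_i})\big],\qquad f_i=f(t_i,X_i^\pi,\E_{t_i}Y^\pi_{i+1},Z^\pi_i),\\
Y^\pi_i=\Pi_{X_i^\pi}\big(\E_{t_i}Y^\pi_{i+1}+\Delta_if_i\big).
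\end{gather*}

\begin{thm}\label{scheme}
Assume (C1), (C2), (A) and \eqref{S}. Let $\vartheta=1$ in Example \ref{ex1} and $\vartheta=2$ in Example \ref{ex2}. Then, for $|\pi|$ small enough,
\[\max_i\E|Y_{t_i}-Y^\pi_i|^2+\sum_i\E\int_{t_i}^{t_{i+1}}|Z_t-Z^\pi_i|^2\d t\le C\big(|\pi|+\delta_\pi^\vartheta\big).\]
\end{thm}

\begin{proof}
We combine \eqref{concl} with the stability argument of \cite{BT,Z}, and use semiconvexity as in \cite{BP,BC}.

Write $\d K_t=\dot K_t\d t$ and $I_i=[t_i,t_{i+1}]$. On $I_i$, define
\[\tilde Y_t=\E_tY^\pi_{i+1}+(t_{i+1}-t)f_i,\qquad\text{so that}\qquad\d\tilde Y_t=-f_i\d t+\tilde Z_t\d W_t.\]
Then $Z_i^\pi=\Delta_i^{-1}\E_{t_i}\int_{I_i}\tilde Z_t\d t$. The function $H_t=1+\E(|Z_t|^2+|F_t|^2+|\dot K_t|^2)$ is integrable on $[0,T]$. Put
\begin{gather*}
e_i=\E|Y_{t_i}-Y_i^\pi|^2,\qquad S_i=\int_{I_i}\E|Z_t-\tilde Z_t|^2\d t,\qquad\Phi_i=\int_{I_i}\E|F_t-f_i|^2\d t,\\
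r_i=\int_{I_i}\Big(\E|Z_t-\bar Z_i|^2+(|\pi|+\delta_\pi^\vartheta)H_t\Big)\d t.
\end{gather*}
By \eqref{concl}, $\sum_ir_i\le C(|\pi|+\delta_\pi^\vartheta)$. Note also that $\delta_\pi\le C$. Orthogonality and Jensen's inequality give
\begin{equation}\label{Zerr}
\int_{I_i}\E|Z_t-Z^\pi_i|^2\d t\le r_i+S_i.
\end{equation}
For $t\in I_i$ we have $\E|X_t-X_i^\pi|^2\le C(|\pi|+\delta_\pi^2)$ and $\E|Y_t-\E_{t_i}Y^\pi_{i+1}|^2\le2e_{i+1}+C\int_{I_i}H$. Thus, by (A),
\begin{equation}\label{Phi}
\Phi_i\le C(\Delta_ie_{i+1}+S_i+r_i).
\end{equation}

We next bound the reflection terms. Let $\gamma=\delta_\pi$ in Example \ref{ex1} and $\gamma=0$ in Example \ref{ex2}. Recall that $Y^\pi_{i+1}\in\cO(X^\pi_{i+1})$. Using \eqref{jensen} and \eqref{S} in the first case, and the convexity of $\cO$ in the second, we obtain
\[
\|\operatorname{dist}(\tilde Y_t,\cO(X_t))\|_2\le\Delta_i(C+\|f_i\|_2)+C\gamma,\qquad\|Y_i^\pi-\tilde Y_{t_i}\|_2\le\Delta_i(C+\|f_i\|_2).
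\]
The minimality condition on $K$ and the characterization of the projection give
\begin{align*}
(Y_t-\tilde Y_t)\cdot\dot K_t&\le|\dot K_t|\operatorname{dist}(\tilde Y_t,\cO(X_t)),\\
|Y_{t_i}-Y_i^\pi|^2&\le|Y_{t_i}-\tilde Y_{t_i}|^2+2|Y_i^\pi-\tilde Y_{t_i}|\operatorname{dist}(Y_{t_i},\cO(X_i^\pi)).
\end{align*}
The last distance has $L^2(\P)$ norm at most $C\gamma$. So both reflection errors are bounded by
\[\omega_i=C\big(\Delta_i(1+\|f_i\|_2)+\gamma\big)\int_{I_i}\|\dot K_t\|_2\d t+C\gamma\Delta_i(1+\|f_i\|_2).\]
Since $\Delta_i\|f_i\|_2^2\le2\Phi_i+2\int_{I_i}H$, Young's inequality shows that, for every $\lambda\ge1$,
\begin{equation}\label{omega}
\omega_i\le(\lambda^{-1}+C|\pi|)\Phi_i+C_\lambda r_i.
\end{equation}

Let $y(t)=\E|Y_t-\tilde Y_t|^2$. We have shown that $e_i\le y(t_i)+\omega_i$. For $t\in I_i$, It\^o's formula gives
\begin{equation}\label{ito}
y(t)+\int_t^{t_{i+1}}\E|Z_r-\tilde Z_r|^2\d r\le e_{i+1}+\lambda\int_{I_i}y(r)\d r+\lambda^{-1}\Phi_i+\omega_i.
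\end{equation}
If $\lambda|\pi|\le1/2$, integration over $I_i$ yields $\int_{I_i}y\le2\Delta_i(e_{i+1}+\lambda^{-1}\Phi_i+\omega_i)$. We insert this in \eqref{ito} at $t=t_i$, and use \eqref{Phi} and \eqref{omega}. Taking first $\lambda$ large and then $|\pi|$ small, we arrive at
\[e_i+\tfrac12S_i\le(1+C\Delta_i)e_{i+1}+Cr_i.\]
As $e_{n_\pi}\le C\delta_\pi^2$, the discrete Gronwall lemma gives $\max_ie_i+\sum_iS_i\le C(|\pi|+\delta_\pi^\vartheta)$. The theorem now follows from \eqref{Zerr}.
\end{proof}

\begin{rem}
For reflection in a fixed convex set, the Euler scheme for $X$ already gives the optimal order $1/2$ for both $Y$ and $Z$. For obstacles, the order $1/2$ is reached when $X$ is sampled exactly on the grid or is approximated with strong order one. If the Euler scheme is combined with a non-smooth obstacle, Theorem \ref{scheme} gives only the order $1/4$, and we claim no improvement in that case. In our bound this loss comes from evaluating the obstacle at $X_i^\pi$, and not from the regularity of $Z$.
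\end{rem}

\section{Appendix: proofs of auxiliary lemmas}

\subsection{Proof of Lemma \ref{bismut}}

By left invariance and Brownian scaling, it is enough to prove the estimates at $w=0$ for $r=1$.

The fields $V_\mu$ have affine coefficients and satisfy H\"ormander's condition. Hence $\xi=\xi_{0,1}$ is a smooth non-degenerate Wiener functional, and its density belongs to the Schwartz class; see \cite[Sections 2.1 and 2.3]{N}. Let $\mathcal P$ be a differential operator with polynomial coefficients. The integration by parts formula \cite[Proposition 2.1.4]{N} provides $M_{\mathcal P}\in L^2(\P)$ such that
\[\E[\mathcal PF(\xi)]=\E[F(\xi)M_{\mathcal P}]\]
for every smooth $F$ whose derivatives have polynomial growth.

Both $Q_1V_IF(0)$ and $V_IQ_1F(0)$ have the form $\E[\mathcal PF(\xi)]$, because the group law is polynomial. The Cauchy--Schwarz inequality then gives both estimates for smooth $F$. Since the density is a Schwartz function, $Q_1F$ is smooth for bounded Borel $F$. The first estimate extends to such $F$ by bounded almost everywhere approximation. \qed

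\subsection{Proof of Lemma \ref{square}}

Let $\Psi(r)=\int_0^r\psi^0$. The two moment conditions on $\phi$ imply that $\Psi$ is supported in $[1/2,2]$ and that $\int\Psi=0$. Since $\E_tY_{t+r}=Y_t-\E_t\int_0^rk_{t+v}\d v$, Fubini's theorem gives
\[U^j_t=\tau_j\,\E_t\int\Psi_{\tau_j}(v)\,k_{t+v}\,\d v.\]
The Fourier transform of $\Psi$ satisfies $|\hat\Psi(z)|\le C\min(|z|,|z|^{-1})$. Hence $\sup_z\sum_j|\hat\Psi(\tau_jz)|^2<\infty$. The lemma follows from Jensen's inequality and Plancherel's theorem in the time variable. \qed

\subsection{Proof of Lemma \ref{contact}}

(1) As $G=G^+$, Tanaka's formula gives $\int1_{\{G=0\}}\d G=\frac12L^0$, where $L^0$ is the local time of $G$ at zero. Taking finite variation parts, we get $1_{\{G=0\}}\d B=\frac12\d L^0\ge0$.

(2) Mollifications $h_n$ of $h$ converge uniformly and satisfy $|\nabla h_n|\le C$ and $\nabla^2h_n\ge-C\,\mathrm{Id}$. Taylor's formula gives \eqref{jensen} for $h_n$, and hence for $h$. By It\^o's formula and (C1), the process $h_n(X_t)+C\int_0^t(1+|X_r|^2)\d r$ is a submartingale, with $C$ independent of $n$. The same is then true for $h$, and the Doob--Meyer decomposition gives the bound on $\d B^h$. \qed

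\end{document}
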